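# Cichoń's maximum with arbitrarily many idealized Miller null ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieślak, Gappo, Martínez-Celis and Yamazoe added two pairs of cardinals $\mathrm{non}(M_I),\mathrm{cov}(M_I)$ to Cichoń's maximum. We show in ZFC that any finite number of such pairs can be added, with prescribed regular values. One of our pairs belongs to $\mathcal{ED}$ and $\mathcal{ED}_{\rm fin}$, whose forcings we prove have no ultrafilter limits. From a supercompact cardinal we obtain Cichoń's maximum with infinitely many distinct values $\mathrm{non}(M_I)$.

## 1. Introduction

Ideals on a countable set $\Omega$ are proper and contain the finite sets. For such an ideal $I$, the $\sigma$-ideal $M_I$ consists of the subsets of the sets
$$M_\psi=\{x\in\Omega^\omega:\forall^\infty i\ \ x(i)\in\psi(x{\restriction}i)\},\qquad \psi:\Omega^{<\omega}\to I.$$
The $\sigma$-ideal $K_I\subseteq M_I$ is defined in the same way, using $\psi:\omega\to I$ and $x(i)\in\psi(i)$. We have $\mathrm{non}(M_{\rm Fin})=\mathfrak b$ and $\mathrm{cov}(M_{\rm Fin})=\mathfrak d$. If $I\le_K J$ in the Katětov order, then $\mathrm{non}(M_I)\le\mathrm{non}(M_J)$ and $\mathrm{cov}(M_I)\ge\mathrm{cov}(M_J)$, and likewise for $K$ [CGMY, §4.2].

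We use the following ideals. Here $P_i=[2^i-1,2^{i+1}-1)$, and $A_a$ is the $a$-th section of $A\subseteq\omega^2$.

- $\mathcal{ED}=\{A:\exists c\,\forall^\infty a\ |A_a|\le c\}$, and its restriction $\mathcal{ED}_{\rm fin}$ to $\Delta=\{(a,b):b\le a\}$.
- $\mathcal L_2=\{A:\exists c\,\forall^\infty a\ |A_a|\le ca\}$, called $\mathscr J_L$ in [CGMY], and $\mathcal L_{k+1}=\mathrm{Fin}\otimes\mathcal L_k$. The ideal $\mathcal L_k$ is contained in the Fubini power $\mathrm{Fin}^k$.
- $I_L^f=\{A:\exists c\,\forall^\infty i\ |A\cap P_i|\le cf(i)\}$, where $f(i)\to\infty$ and $f(i)/2^i\to0$. Put $I_L=I_L^{\rm id}$.
- $I_P=\{A:\exists c\,\forall^\infty i\ |A\cap P_i|\le i^c\}$.
- The summable ideal $I_{\rm sum}=\{A:\sum_{v\in A}1/(v+1)<\infty\}$ and the density zero ideal $\mathcal Z$.

### Previous results

Cichoń's maximum was forced from large cardinals in [GKS], and without them in [GKMS]. Later extensions each add a fixed finite list of invariants, such as evasion numbers [Y1, CRS] or invariants of the closed null ideal [Y2].

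For the ideals $M_I$, the best result I know is the main consistency theorem of [CGMY], Theorem D. It adds two pairs with prescribed regular values:

- one shared by all $M_I$ with $\mathcal L_2\le_K I\le_K\mathrm{Fin}^2$;
- one shared by all $K_I$ and $M_I$ with $I_L^f\le_K I\le_K\mathcal Z$ for some $f$.

That theorem does not cover $\mathcal{ED}$ or $\mathcal{ED}_{\rm fin}$. Its proof needs ultrafilter limits, and [CGMY, §5.3] leaves open whether the posets $\mathbb P^{\mathcal{ED}}$ and $\mathbb P^{\mathcal{ED}_{\rm fin}}$ have them.

### New results

For ideals on $\omega$, say that $I$ is *nowhere below* $J$ if $I\not\le_K J{\restriction}A$ for every $A\notin J$. Explicitly, for every $A\notin J$ and $f:A\to\omega$ there is $Y\in I$ with $f^{-1}[Y]\notin J$.

Fix integers $k_*\ge2$ and $j_*\ge0$, and arbitrary $F_\sigma$ ideals $J_1,\dots,J_{j_*}$ on $\omega$. Put $J_{j_*+1}=\mathcal Z$ and $t=k_*+j_*+5$. For $1\le j\le j_*+1$, let $\mathcal P_j$ be the class of tall analytic P-ideals that are nowhere below each of $J_1,\dots,J_{j-1}$. Every $\mathcal P_j$ contains $\mathcal Z$ (Lemma 11).

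**Theorem 1.** Let $\aleph_1\le\theta_1\le\dots\le\theta_t\le\theta'_t\le\dots\le\theta'_1$ be regular, and let $\theta=\theta^{\aleph_0}\ge\theta_1'$. Say that a $\sigma$-ideal *has level $\ell$* if its uniformity is $\theta_\ell$ and its covering number is $\theta'_\ell$. There is a ccc poset forcing $\mathfrak c=\theta$ and the following.

1. The cardinals $\mathrm{add}(\mathcal N),\mathrm{cov}(\mathcal N),\mathfrak b,\mathrm{non}(\mathcal M)$ equal $\theta_1,\theta_2,\theta_3,\theta_t$. The cardinals $\mathrm{cof}(\mathcal N),\mathrm{non}(\mathcal N),\mathfrak d,\mathrm{cov}(\mathcal M)$ equal $\theta'_1,\theta'_2,\theta'_3,\theta'_t$.
2. $K_{\mathcal{ED}_{\rm fin}}$ has level $4$, and so does $M_I$ whenever $\mathcal{ED}\le_K I\le_K\mathcal{ED}_{\rm fin}$.
3. For $2\le k\le k_*$, $M_I$ has level $k+3$ whenever $\mathcal L_k\le_K I\le_K\mathrm{Fin}^k$.
4. For $1\le j\le j_*+1$, both $K_I$ and $M_I$ have level $k_*+3+j$ whenever $I'\le_K I\le_K J_j$ for some $I'\in\mathcal P_j$.

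Here $I$ and $I'$ range over the ideals of the extension.

The ideal $I_L^f$ contains the tall analytic P-ideal $I_0^f=\{A:|A\cap P_i|/f(i)\to0\}$. So Theorem D is the case $k_*=2$, $j_*=0$ with clause 2 omitted. The next corollary splits its second class into arbitrarily many levels. Write $\mathfrak n(I)=\mathrm{non}(M_I)$.

**Corollary 2.** For every $r\ge2$ there are functions $f_1,\dots,f_{r-1}$ and a ccc poset forcing Cichoń's maximum together with
$$\begin{aligned}\mathfrak b&<\mathfrak n(\mathcal{ED})=\mathfrak n(\mathcal{ED}_{\rm fin})<\mathfrak n(\mathrm{Fin}^2)<\dots<\mathfrak n(\mathrm{Fin}^r)<\mathfrak n(I_L^{f_1})<\dots<\mathfrak n(I_L^{f_{r-1}})\\&<\mathfrak n(I_L)=\mathfrak n(I_P)<\mathfrak n(I_{\rm sum})<\mathfrak n(\mathcal Z)<\mathrm{non}(\mathcal M),\end{aligned}$$
and with the reversed chain of covering numbers strictly between $\mathrm{cov}(\mathcal M)$ and $\mathfrak d$.

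**Theorem 3.** The infinite chain
$$\mathfrak b<\mathfrak n(\mathcal{ED})<\mathfrak n(\mathrm{Fin}^2)<\mathfrak n(\mathrm{Fin}^3)<\dots<\mathfrak n(\mathcal Z)<\mathrm{non}(\mathcal M)$$
is consistent relative to ZFC. Relative to a supercompact cardinal, it is consistent together with Cichoń's maximum and with any given finite number of the cardinals $\mathrm{cov}(M_{\mathrm{Fin}^k})$ pairwise distinct.

The sequence $\mathrm{cov}(M_{\mathrm{Fin}^k})$ is nonincreasing, so it can take only finitely many values. I do not know whether the large cardinal is needed.

**Proposition 4.** Neither $\mathbb P^{\mathcal{ED}}$ nor $\mathbb P^{\mathcal{ED}_{\rm fin}}$ has ultrafilter limits.

### Method

Ultrafilter limits and guardrails come from [GMS, GKS], and iterated limits from [Y1, CGMY]. The treatment of $\mathcal Z$ adapts the limits along intervals of [KST, Y2]. The submodel method is from [GKMS]. Our tree and slalom forcings are modelled on those of [CGMY]. There are three additional ingredients.

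- A forcing for $\mathcal L_k$ whose limits can be iterated $k-1$ times.
- Limits along ultrafilters that are kept disjoint from a given $F_\sigma$ ideal.
- Guardrails that specify whole sequences of conditions at the level just above $\mathfrak b$. At that level a weaker limit property then suffices.

We use the representation theorems of Mazur and Solecki (see [CGMY, §2]). Every $F_\sigma$ ideal has the form $\{A:\nu(A)<\infty\}$, and every analytic P-ideal has the form $\mathrm{Exh}(\varphi)=\{A:\varphi(A\setminus v)\to0\}$, for lower semicontinuous submeasures $\nu,\varphi$. For $\mathrm{Fin}$ we take $\nu(A)=\sup\{m+1:m\in A\}$.

If $\mathrm{Exh}(\varphi)$ is tall, then $\varphi(\{v\})\to0$ and $\mathrm{Exh}(\varphi)$ is nowhere below $\mathrm{Fin}$. The statement $\mathrm{Exh}(\varphi)\in\mathcal P_j$ is $\Pi^1_2$, so it is absolute for forcing extensions.

## 2. The forcings

A *scheme* has a space $X=\prod_{i<\omega}X_i$. Each $X_i$ is a nonempty closed subset of a countable product of countable discrete spaces, and its coordinates form *row $i$*. For each *parameter* $x$ and *degree* $d$, the scheme has *requirements* $C_i(x,d)\subseteq X$ with two properties:

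- $C_i(x,d)$ depends on finitely many coordinates, all in row $i$;
- finitely many requirements of the same row can always be met simultaneously.

**Tree schemes $\mathbb T_k$ ($k\ge2$) and $\mathbb T_{\rm ed}$ (with $k=2$).** A point is a function $g:\omega^{<\omega}\to[\omega]^{<\omega}$. The node $u$ lies in row $\lfloor|u|/k\rfloor$, and is *tight* if $|u|\equiv k-1\pmod k$. The only restriction on $g$ is a capacity bound at tight nodes:
$$|g(u)|\le 1+(\text{last entry of }u)\ \text{ in }\mathbb T_k,\qquad |g(u)|\le|u|\ \text{ in }\mathbb T_{\rm ed}.$$
Parameters are sequences $x\in\omega^{\le\omega}$, and $1\le d\le k$. The requirement $C_i(x,d)$ says:

> if $|x|\ge ki+d$, then $x(j)\in g(x{\restriction}j)$ for some $j\in[ki,ki+k)$ with $j<|x|$.

It can always be met at the node $x{\restriction}ki$, which is not tight.

**Slalom schemes $\mathbb S_\varphi$ and $\mathbb S_{\rm ed}$.** For a tall ideal $\mathrm{Exh}(\varphi)$, the space $X_i$ of $\mathbb S_\varphi$ consists of the pairs $(\Phi_i,e_i)\in\mathcal P(\omega)\times\omega^\omega$ such that
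$$\varphi(\Phi_i\cap[e_i(j),v))<2^{-j}\quad\text{for all }j,v<\omega.$$
In $\mathbb S_{\rm ed}$, it consists of the pairs $(\Phi_i,e_i)\in\mathcal P(\Delta)\times\omega$ with $|(\Phi_i)_a|\le i$ for all $a\ge e_i$. Thus $\Phi_i\in\mathrm{Exh}(\varphi)$, respectively $\Phi_i\in\mathcal{ED}_{\rm fin}$.

Parameters are partial functions $x$ from $\omega$ to $\omega$, respectively to $\Delta$. There is only one degree. The $i$-th requirement says that $x(i)\in\Phi_i$ if $x(i)$ is defined. Any finite $\Phi_i$ is allowed when $e_i$ is large enough.

**The scheme $\mathbb E$.** Here $X=\omega^\omega$, parameters are functions $x:\omega\to[\omega]^{<\omega}$, and degrees are positive integers. The requirement $C_i(x,d)$ says that $g(i)\notin x(i)$ if $|x(i)|\le d^{i+1}$.

In any scheme, a *promise* is a closed set $C(x,n,d)=\bigcap_{i\ge n}C_i(x,d)$. If $\sigma$ assigns values to finitely many coordinates, let $[\sigma]$ be the set of points of $X$ extending $\sigma$. If there are no such points, read $\sigma$ as the empty assignment.

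For a set $\mathcal X$ of parameters, $\mathbb Q(\mathcal X)$ consists of the nonempty sets
$$[\sigma]\cap\bigcap_{l<L}C(x_l,n_l,d_l)\qquad(L<\omega,\ x_l\in\mathcal X),$$
ordered by inclusion. Such an expression has *shape* $(\sigma,n)$ if all $n_l=n$ and $\sigma$ uses only rows below $n$. It is *normal* if in addition $L\le n$ and, in the tree schemes, all $d_l=k$.

**Lemma 5.**

(a) Every expression of shape $(\sigma,n)$ is nonempty, and normal conditions are dense. In particular, $\mathbb Q(\mathcal X)$ is $\sigma$-centered.

(b) A generic filter $G$ determines a point $g\in X$, and a condition belongs to $G$ exactly when it contains $g$.

(c) For every $x\in\mathcal X$ and every $d$, the point $g$ meets almost all $C_i(x,d)$.

*Proof.* (a) Nonemptiness follows by working row by row. For density, take a point of a given condition. Choose $n$ above $L$, all $n_l$ and the rows of $\sigma$. In a tree scheme, also take $n$ above the lengths of the finite $x_l$.

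Extend $\sigma$ to a finite part $\sigma'$ of the chosen point that lies in rows below $n$ and decides the condition's requirements in those rows. Then $[\sigma']\cap\bigcap_lC(x_l,n,d_l)$ is a stronger condition. In a tree scheme, $C(x_l,n,d_l)=C(x_l,n,k)$ by the choice of $n$.

(b) It is dense to fix any given coordinate. This defines $g$, and $g\in X$ because $X$ is closed. Each requirement of a condition in $G$ is decided by a stronger condition in $G$, so $g$ meets it. Conversely, if $r'\not\subseteq r$, then a finite part of a point of $r'\setminus r$ witnesses non-membership in $r$. So some extension of $r'$ forces $g\notin r$.

(c) By (a), we may add $C(x,n,d)$ to any condition of shape $(\sigma,n)$. ∎

For a tree scheme, identify $\omega^\omega$ with $(\omega^k)^\omega$. For $|u|$ divisible by $k$, put
$$\psi(u)=\{a\in\omega^k:\exists j<k\ \ a(j)\in g(u^\frown(a{\restriction}j))\}.$$
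This set belongs to $\mathcal L_k$ for $\mathbb T_k$, and to $\mathcal{ED}$ for $\mathbb T_{\rm ed}$. By (c), $M_\psi$ contains every infinite $x\in\mathcal X$.

Similarly, the slalom schemes cover the total functions in $\mathcal X$ by one set in $K_{\mathrm{Exh}(\varphi)}$ or $K_{\mathcal{ED}_{\rm fin}}$. In $\mathbb E$, the generic is eventually different from every $y$ such that $i\mapsto\{y(i)\}$ belongs to $\mathcal X$. These $y$ therefore form a meager set.

## 3. Limits

A *task starting at $n$* is a sequence $B=(B_m)_{m<\omega}$ of promises $B_m=C(x_m,n,d)$, with $n$ and $d$ fixed. In the tree schemes we require $d\ge2$.

In $\mathbb E$ we allow more general tasks. Fix $n$, $d$, an integer $w\ge2$, and for each $m$ a nonempty finite list of parameters. Let $B_m$ be the set of points that violate $C(x,n,d)$ for at most a fraction $1/w$ of the entries $x$ of the $m$-th list. Ordinary tasks are the case of one-element lists and $w=2$.

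For a nonprincipal ultrafilter $D$ on $\omega$, define the promise $\lim_DB$ as follows.

- **Tree schemes.** Let $y$ be the union of the finite sequences that are initial segments of $x_m$ for $D$-most $m$. The limit is $C(y,n,d-1)$.
- **Slalom schemes.** Let $y(i)=v$ if $x_m(i)=v$ for $D$-most $m$. Leave $y(i)$ undefined if there is no such $v$. The limit is $C(y,n,d)$.
- **The scheme $\mathbb E$.** Replace each $x(i)$ of size greater than $d^{i+1}$ by $\emptyset$, which changes no promise of the task. Put $v\in y(i)$ if, for $D$-most $m$, at least a fraction $2^{-i-1}/w$ of the entries $x$ of the $m$-th list satisfy $v\in x(i)$. Counting gives $|y(i)|\le w2^{i+1}d^{i+1}\le(2wd)^{i+1}$. The limit is $C(y,n,2wd)$.

Taking a limit never changes $n$. For the generic point $g$, put $W(B)=\{m:g\in B_m\}$.

**Lemma 6.** Let $J$ be an $F_\sigma$ ideal and $D$ an ultrafilter disjoint from $J$. Let $B^0,\dots,B^{L-1}$ be tasks, and let $\mathcal X$ contain their parameters and those of their $D$-limits. Assume one of the following.

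(a) The scheme is $\mathbb T_k$ and $J=\mathrm{Fin}$.

(b) The scheme is $\mathbb T_{\rm ed}$ or $\mathbb S_{\rm ed}$, $J=\mathrm{Fin}$, and all the tasks start at the same $n\ge L$.

(c) The scheme is $\mathbb S_\varphi$, and $\mathrm{Exh}(\varphi)$ is nowhere below $J$.

(d) The scheme is $\mathbb E$.

Then $\mathbb Q(\mathcal X)$ forces that if $g\in\bigcap_l\lim_DB^l$, then $A\cap\bigcap_lW(B^l)\notin J$ for all $A\in D$.

*Proof.* Let $\nu$ be the submeasure of $J$. Fix $A\in D$, $c<\omega$, and a condition $r\subseteq\bigcap_l\lim_DB^l$ with finite assignment $\sigma$. It suffices to find a finite $a\subseteq A$ such that
$$\nu(a)>c\quad\text{and}\quad r\cap\bigcap_{m\in a}\bigcap_{l<L}B^l_m\ne\emptyset.\tag{1}$$
Indeed, this intersection is then a finite union of conditions, and each of them forces $a\subseteq\bigcap_lW(B^l)$. When $J=\mathrm{Fin}$, a singleton $a=\{m\}$ with $m$ large is enough.

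*Tree schemes.* Take $g\in r$. Replace $g(u)$ by $\emptyset$ unless $u\in\mathrm{dom}\,\sigma$ or $u$ is an initial segment of a parameter of $r$. Then $g$ is still in $r$, and only finitely many nodes of each length have a nonempty value. Enlarging values outside $\mathrm{dom}\,\sigma$ keeps $g$ in $r$, as long as capacities are respected.

Consider one task $C(x_m,n,d)$, with limit $C(y,n,d-1)\ni g$. For $D$-most $m$ we meet its $m$-th promise by adding at most one element in each row. There are three cases.

1. *$y$ is infinite.* Take $i_0$ above the rows of $\sigma$. For $D$-most $m$, $x_m$ extends $y{\restriction}ki_0$, so the requirements in rows $n\le i<i_0$ already hold. In later rows use the non-tight node $x_m{\restriction}ki$ when needed.

2. *$y$ is finite and $x_m=y$ for $D$-most $m$.* Nothing is needed, since $C(y,n,d-1)\subseteq C(y,n,d)$.

3. *$y$ is finite and $x_m$ properly extends $y$ for $D$-most $m$.* Then $x_m(|y|)\to\infty$ along $D$. So for $D$-most $m$, the node $u_m=x_m{\restriction}(|y|+1)$ has empty value, has no extension in $\mathrm{dom}\,\sigma$, and has last entry at least $L$.

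   Let $i\ge n$ and $|x_m|\ge ki+d$. If $|y|\ge ki+d-1$, the witness for $C_i(y,d-1)$ also witnesses $C_i(x_m,d)$. Otherwise put $j=\max\{ki,|y|+1\}\le ki+d-1$, and add $x_m(j)$ at the node $x_m{\restriction}j$. This node extends $u_m$, so it is outside $\mathrm{dom}\,\sigma$. If it is tight, then $j\ne ki$, so it equals $u_m$. Its capacity is then at least $L$: in $\mathbb T_k$ because of its last entry, and in $\mathbb T_{\rm ed}$ because $j\ge n\ge L$.

Choose a large $m\in A$ that works for all $L$ tasks, and make all the additions. A tight node that changes was empty and receives at most $L$ elements. This proves (1).

*Slalom schemes.* Choose a point of $r$ with all $\Phi_i$ finite, by discarding the elements that $r$ does not require. Take $i_0$ above the rows of $\sigma$. Let $B^l$ have parameters $x^l_m$ and start at $n_l$. We shall add $x^l_m(i)$, when defined, to $\Phi_i$ for all $m\in a$, $l<L$ and $i\ge n_l$. Rows $i\ge i_0$ cause no difficulty, since we may increase $e_i$.

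Consider the finitely many maps $m\mapsto x_m^l(i)$ with $n_l\le i<i_0$. After shrinking $A$ within $D$, each is of one of three kinds on $A$:

- nowhere defined;
- constant, in which case its value is already in $\Phi_i$ because $r$ is contained in the limit;
- everywhere defined, and constant on no set in $D$.

Let $f_1,\dots,f_b$ be the maps of the third kind. Shrink $A$ so that none of their values is mentioned by $\sigma$.

In $\mathbb S_{\rm ed}$, the columns of $\Delta$ are finite. Choose a large $m\in A$ such that every $f_s(m)$ lies in a column missing $\bigcup_{i<i_0}\Phi_i$. For $n\le i<i_0$ we add at most $L\le i$ points to $\Phi_i$, all in previously empty columns. This proves (1).

In $\mathbb S_\varphi$, the sets $\Phi_i$ are finite, so there is $\varepsilon>0$ such that
$$\varphi(\Phi_i\setminus e_i(j))+b\varepsilon<2^{-j}\quad\text{whenever $\sigma$ specifies }e_i(j).$$
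By tallness, we can shrink $A$ within $D$ so that $\varphi(\{f_s(m)\})<\varepsilon$ for all $s$ and all $m\in A$.

Every $J$-positive $A'\subseteq A$ has a $J$-positive subset whose $f_s$-image has submeasure below $\varepsilon$. To see this, take $Y\in\mathrm{Exh}(\varphi)$ with $A'\cap f_s^{-1}[Y]\notin J$, and take $v$ with $\varphi(Y\setminus v)<\varepsilon$. Either $Y\setminus v$ or one of the singletons below $v$ has $J$-positive preimage in $A'$.

Apply this for $s=1,\dots,b$ in turn. Choose a finite subset $a$ of the resulting set with $\nu(a)>c$. Make the additions, and raise every unspecified $e_i(j)$ above the new $\Phi_i$. The choice of $\varepsilon$ gives (1).

*The scheme $\mathbb E$.* Consider a task starting at $n$, with limit parameter $y$. Since $r$ is contained in its limit, $\sigma(i)\notin y(i)$ for $i\in\mathrm{dom}\,\sigma\setminus n$. Hence, for $D$-most $m$, the assignment $\sigma$ violates at most a fraction $\sum_i2^{-i-1}/w=1/w$ of the promises in the $m$-th list.

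Choose a finite $a\subseteq A$ with $\nu(a)>c$ whose elements have this property for all the tasks. Extend $\sigma$ to a point that, outside $\mathrm{dom}\,\sigma$, avoids the finitely many parameters occurring in $r$ and in the lists indexed by $a$. This proves (1). ∎

## 4. The iteration

A relational system $R$ consists of challenges, responses, and a relation "the response meets the challenge". The number $\mathfrak b(R)$ is the least size of a set of challenges met by no single response. The number $\mathfrak d(R)$ is the least size of a set of responses that together meet all challenges. We regard $M_I$ and $K_I$ as systems with challenges $x$ and responses $\psi$. Their numbers $\mathfrak b,\mathfrak d$ are then $\mathrm{non},\mathrm{cov}$.

Each level has *lower systems* and one *upper system*.

| Level | Lower systems | Upper system | Iterands |
|---|---|---|---|
| $1$ | $(\mathcal N,\mathcal N,\subseteq)$ | the same | amoeba |
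| $2$ | $(\mathcal N,2^\omega,\not\ni)$ | the same | random |
| $3$ | $M_{\rm Fin}$ | the same | Hechler |
| $4$ | $M_{\mathcal{ED}}$, $K_{\mathcal{ED}_{\rm fin}}$ | $M_{\mathcal{ED}_{\rm fin}}$ | $\mathbb T_{\rm ed}$, $\mathbb S_{\rm ed}$ |
| $k+3$ | $M_{\mathcal L_k}$ | $M_{\mathrm{Fin}^k}$ | $\mathbb T_k$ |
| level of $J_j$ | $K_I$ for $I\in\mathcal P_j$ | $M_{J_j}$ | $\mathbb S_\varphi$ |
| top | $(\omega^\omega,\mathcal M,\in)$ | the same | $\mathbb E$ |

We treat two lists of levels at once. The *finite list* is that of Theorem 1. In the *infinite list*, every $k\ge2$ occurs, $j_*=0$, the level of $\mathcal Z$ is $\omega$, and the top level is $\omega+1$. Names for reals are always nice names.

**Proposition 7.** Let $(\mu_\ell)$ be a strictly increasing sequence of infinite cardinals indexed by the levels. Suppose that $\lambda$ is regular, and that $\mu_\ell^{\aleph_1}=\mu_\ell$ and $2^{\mu_\ell}=\lambda$ for all $\ell$. There is a ccc poset $\mathbb P$ of size $\lambda$, adding $\lambda$ Cohen reals, such that for every level $\ell$:

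**(U)** For every name for a lower system, and every set of at most $\mu_\ell$ names for its challenges, some name for a response is forced to meet them all.

**(L)** There are names $\dot x_\alpha$ ($\alpha<\lambda$) for challenges of the upper system such that every name for a response is forced not to meet $\dot x_\alpha$, for all but at most $\mu_\ell$ many $\alpha$.

We use two standard facts.

**Fact A** [EK]. If $\mu^{\aleph_1}=\mu$ and $\lambda\le2^\mu$, there is a family of $\mu$ functions $\lambda\to\mu$ such that every partial function of size at most $\aleph_1$ extends to one of them.

**Fact B** (the preservation theorems of Judah–Shelah, Kamburelis and Brendle; see [CGMY, §5.1]). Let $\tau\le\lambda$ be regular and uncountable. Consider a finite support iteration of nontrivial ccc posets of length $\lambda$. In each case below, it forces that there is a $\lambda$-sequence of challenges of which each response meets fewer than $\tau$.

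- The system is that of level 1, and each iterand has size $<\tau$, is $\sigma$-centered, or is a subalgebra of random forcing.
- The system is that of level 2, and each iterand has size $<\tau$ or is $\sigma$-centered.
- The system is that of the top level, and each iterand has size $<\tau$.

### 4.1. Construction

Call a level $\ell$ *intermediate* if $\ell\ge3$ and $\ell$ is not the top level. For such $\ell$, fix a family $H_\ell$ given by Fact A for $\mu=\mu_{\ell+1}$. Its members are *guardrails*. Put $J^\ell=J_j$ if $\ell$ is the level of $J_j$ with $j\le j_*$. Put $J^\ell=\mathrm{Fin}$ otherwise.

We build a finite support iteration $(\mathbb P_\xi,\dot{\mathbb Q}_\xi)_{\xi<\lambda}$ with limit $\mathbb P$. Simultaneously, for intermediate $\ell$, $h\in H_\ell$ and $\xi\le\lambda$, we build $\mathbb P_\xi$-names $\dot D_\xi^{\ell,h}$ for ultrafilters, as described in §4.2.

Each stage $\xi$ has a level $\mathrm{lev}(\xi)$ and a set $\mathcal Q_\xi$ of at most $\mu_{\mathrm{lev}(\xi)}$ names. Each of these is forced to be a condition of $\dot{\mathbb Q}_\xi$, and together they are forced to be dense. We use only the conditions $p$ with $p(\xi)\in\mathcal Q_\xi$ for all $\xi\in\mathrm{dom}\,p$. They are dense in the usual iteration.

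Reserve stages $\gamma_\alpha$ ($\alpha<\lambda$) for Cohen forcing, leaving $\lambda$ other stages. The Cohen stages have level $0$, with $\mu_0=\aleph_0$, and use check names.

At each other stage, bookkeeping supplies a level $\ell$, a name for one of its lower systems, and a set $F_\xi$ of at most $\mu_\ell$ names for challenges. Since $\lambda$ is regular and $\lambda^{\mu_\ell}=\lambda$, we can arrange that all such data for $\mathbb P$ are treated at some stage. Here we use the absoluteness of $\mathcal P_j$.

*Levels 1, 2, 3.* Choose a complete suborder of $\mathbb P_\xi$ of size at most $\mu_\ell$ that supports the names in $F_\xi$. This is possible by ccc and $\mu_\ell^{\aleph_0}=\mu_\ell$. Force with the amoeba, random or Hechler forcing of the corresponding intermediate model.

*Higher levels.* Choose a set $\mathcal X_\xi$ of at most $\mu_\ell$ names for parameters of the relevant scheme, including those corresponding to $F_\xi$. A *named task* is a task specified in the ground model by its integers and by a sequence of names, or of finite lists of names, from $\mathcal X_\xi$. We require:

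> For every named task, every intermediate $\ell'<\ell$ and every $h\in H_{\ell'}$, the set $\mathcal X_\xi$ contains a name for the parameter of the task's $\dot D_\xi^{\ell',h}$-limit.

There are at most $\mu_\ell$ pairs $(\ell',h)$, and $\mu_\ell^{\aleph_0}=\mu_\ell$. So closing off in $\omega_1$ steps gives such a set.

Force with $\mathbb Q(\mathcal X_\xi)$. Let $\mathcal Q_\xi$ consist of all expressions that have a shape and use names from $\mathcal X_\xi$. By Lemma 5 and induction on $\xi$, the conditions that are normal at all such stages are dense.

The bookkeeping and the remarks after Lemma 5 give (U). Fact B with $\tau=\mu_\ell^+$ gives (L) at levels 1, 2 and the top. Here we use that, by ccc, a name for a set of at most $\mu_\ell$ ordinals is covered by a ground model set of size $\mu_\ell$.

### 4.2. The ultrafilters

Fix an intermediate level $\ell$. Call a stage $\xi$ *small* if $\mathrm{lev}(\xi)\le\ell$, and *large* otherwise. Call it *exceptional* if $\ell=3$ and $\mathrm{lev}(\xi)=4$. A *label* at $\xi$ is:

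- a member of $\mathcal Q_\xi$, if $\xi$ is small;
- a shape $(\sigma,n)$, if $\xi$ is large and not exceptional;
- a shape $(\sigma,n)$ with a list of at most $n$ named tasks starting at $n$, if $\xi$ is exceptional.

There are at most $\mu_{\ell+1}$ labels. Once stage $\xi$ is defined, fix a surjection from $\mu_{\ell+1}$ onto its labels, and use it to read $h(\xi)$ as a label.

A condition $p$ *follows* $h$ if, for all $\xi\in\mathrm{dom}\,p$, we have $p(\xi)=h(\xi)$ when $\xi$ is small, and $p(\xi)$ has the shape given by $h(\xi)$ when $\xi$ is large. Finitely many conditions following $h$ have a common extension, obtained by coordinatewise intersection.

Fix $h\in H_\ell$, and write $D_\xi=D_\xi^{\ell,h}$ and $J=J^\ell$. We arrange that the $D_\xi$ are forced to be increasing ultrafilters, disjoint from $J$, with the following properties.

**(D1)** Let $\eta<\xi$ be large and let $B$ be a named task at $\eta$. If $\eta$ is exceptional, assume that $B$ is listed in $h(\eta)$. If the generic point $g_\eta$ lies in $\lim_{D_\eta}B$, then $W(B)\in D_\xi$.

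**(D2)** Let $(u_m)$ be a ground model sequence of conditions of $\mathbb P_\xi$ that follow $h$ and have pairwise disjoint domains. Then $\{m:u_m\in G\}\in D_\xi$.

A family whose finite intersections are $J$-positive extends to an ultrafilter disjoint from $J$. So at each step it suffices to check that the required sets have $J$-positive finite intersections. Start with any $D_0$ disjoint from $J$.

*Successor step $\eta+1$.* Property (D2) is inherited, since at most one $u_m$ has $\eta$ in its domain. If $\eta$ is small, there is nothing else to check. If $\eta$ is large, Lemma 6 shows that we can add the sets required by (D1). Its hypotheses hold for the following reasons.

- If $\mathrm{lev}(\eta)=4$, then $\ell=3$ and $\eta$ is exceptional, so (b) applies.
- If the scheme is $\mathbb T_k$, then $J=\mathrm{Fin}$, so (a) applies.
- If the scheme is $\mathbb S_\varphi$ at the level of $J_j$, then $J$ is $\mathrm{Fin}$ or some $J_{j'}$ with $j'<j$, so (c) applies.
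- For $\mathbb E$, (d) applies.

*Limit step $\xi$.* Let $p\in\mathbb P_\xi$ and $c<\omega$, and let $(u_m^l)_m$, for $l<L$, be sequences as in (D2). Let $\dot A$ name a member of $D_\eta$ for some $\eta<\xi$. Increasing $\eta$, assume that $p\in\mathbb P_\eta$. In an extension by a generic $G_\eta\ni p$, the set
$$A\cap\{m:\forall l<L\ \ u_m^l{\restriction}\eta\in G_\eta\}$$
belongs to $D_\eta$, by (D2) at $\eta$. So it contains a finite set $a$ with $\nu(a)>c$.

Choose $p'\le p$ in $G_\eta$ that forces $a\subseteq\dot A$ and extends all $u_m^l{\restriction}\eta$ with $m\in a$. Append a common extension of the finitely many conditions $u_m^l{\restriction}[\eta,\xi)$ with $m\in a$. The result forces $a\subseteq\dot A\cap\bigcap_l\{m:u_m^l\in G\}$. By density, this intersection is forced to be $J$-positive.

This completes the construction.

### 4.3. Proof of (L) at intermediate levels

Keep $\ell$ fixed. Call a sequence $(p_m)$ of conditions following $h$ *uniform* if:

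- the domains form a $\Delta$-system, with root $\nabla$ say;
- at every large $\xi\in\nabla$ we have $p_m(\xi)=[\sigma]\cap\bigcap_{l<L}B_m^l$, for named tasks $B^l$ to which (D1) applies.

Define $\lim_mp_m$ to be the condition with domain $\nabla$ that equals $h(\xi)$ at small stages and $[\sigma]\cap\bigcap_l\lim_{D_\xi}B^l$ at large stages. It is a condition by the closure of $\mathcal X_\xi$. The shapes are unchanged, so it follows $h$. Put $D=D_\lambda^{\ell,h}$. Using (D1) and Lemma 5(b) on the root, and (D2) off the root, we obtain
$$\lim_mp_m\Vdash\{m:p_m\in G\}\in D.\tag{2}$$

Let $M_I$ be the upper system of level $\ell$, with $I$ an ideal on $\Omega$. Let $\dot x_\alpha$ be the Cohen real added at stage $\gamma_\alpha$, regarded as a member of $\Omega^\omega$. Suppose that (L) fails for a name $\dot\psi$. For $\mu_\ell^+$ many $\alpha$, choose a normal condition $r_\alpha$, with $r_\alpha(\gamma_\alpha)=s_\alpha$, that forces
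$$\forall i\ge|s_\alpha|\quad\dot x_\alpha(i)\in\dot\psi(\dot x_\alpha{\restriction}i).$$
By the $\Delta$-system lemma and counting, we can pass to an uncountable subfamily in which:

- all $s_\alpha$ equal one sequence $s$;
- the domains form a $\Delta$-system with root $\nabla$, and $\gamma_\alpha\notin\nabla$;
- the conditions agree at the small stages in $\nabla$;
- at each large stage in $\nabla$ they have the same shape, number of promises and degrees.

A *witness for $a\in\Omega$* is one of these $r_\alpha$ with its $\gamma_\alpha$-th coordinate extended to $s^\frown a$. It forces $a\in\dot\psi(s)$. We always use distinct indices $\alpha$ for distinct witnesses. By Fact A, any family of at most $\aleph_1$ witnesses then follows a single $h\in H_\ell$.

In each case below we find a condition forcing $\dot\psi(s)\notin I$, which is a contradiction.

**Level 3.** Choose witnesses $p_m$ for $m\in\omega$. At each exceptional stage in $\nabla$ they determine $L$ named tasks starting at some $n$, and $L\le n$ by normality. By Fact A, choose $h$ so that all $p_m$ follow it and its labels at these stages list these tasks. Then $(p_m)$ is uniform. By (2), its limit forces that $\dot\psi(s)$ is infinite.

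At the remaining levels there are no exceptional stages.

**Level 4.** Choose pairwise eventually different functions $z_\zeta\in\prod_m(m+1)$ for $\zeta<\omega_1$. For example, let $z_\zeta(m)$ code the first $\lfloor\log_2(m+1)\rfloor$ digits of the $\zeta$-th of $\omega_1$ distinct binary sequences. Choose witnesses $p_{\zeta,m}$ for $(m,z_\zeta(m))$, all following one $h$. Put $q_\zeta=\lim_mp_{\zeta,m}$.

By ccc, some condition forces that $q_\zeta\in G$ for infinitely many $\zeta$. For each such $\zeta$, (2) gives
$$\{m:(m,z_\zeta(m))\in\psi(s)\}\in D.$$
Intersecting $c$ of these sets shows that infinitely many sections of $\psi(s)$ have at least $c$ elements. Since $c$ is arbitrary, $\psi(s)\notin\mathcal{ED}_{\rm fin}$.

**The level of $\mathrm{Fin}^k$.** Choose witnesses $p_a$ for $a\in\omega^k$, all following one $h$. By downward induction on $|u|<k$, put $p_u=\lim_mp_{u^\frown m}$.

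These limits exist. Conditions with indices of the same length have the same shapes and degrees on the root. Every large tree stage uses some $\mathbb T_{k'}$ with $k'>k$. Its degrees start at $k'$ and drop by one at each step, so every task used has degree at least $k'-k+1\ge2$.

Applying (2) $k$ times, $p_\emptyset$ forces that $\dot\psi(s)$ belongs to the Fubini power $D^{\otimes k}$. This ultrafilter is disjoint from $\mathrm{Fin}^k$.

**The level of $J_j$, for $j\le j_*$.** Choose witnesses $p_m$ for $m\in\omega$, all following one $h$. Their limit forces $\dot\psi(s)\in D$, and $D$ is disjoint from $J_j$.

**The level of $\mathcal Z$.** Every large stage uses $\mathbb E$. Choose witnesses $p_a$ for $a\in\omega$, all following one $h$. Let $w\ge2$ be at least twice the total number of promises that one witness has at large stages in $\nabla$.

For each such stage $\xi$ and each position $l$, form the task with this $w$ whose $m$-th list consists of the $l$-th parameters of $p_a(\xi)$ for $a\in P_m$. Define $q$ on $\nabla$ as before, using the limits of these tasks. Also put
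$$u_m=\bigcup_{a\in P_m}p_a{\restriction}(\lambda\setminus\nabla).$$
These conditions follow $h$ and have disjoint domains.

By (D1) and (D2), $q$ forces that for $D$-most $m$ we have $u_m\in G$ and each task loses at most a fraction $1/w$ of $P_m$. For these $m$, at least half of the $a\in P_m$ satisfy $p_a\in G$. Hence $\dot\psi(s)\notin\mathcal Z$.

This proves Proposition 7. ∎

## 5. Separating the right side

Let $\chi$ be large and regular. Let $N\prec H(\chi)$ be closed under countable sequences and contain $\mathbb P$ and the data of its construction. Since $\mathbb P$ is ccc, $\mathbb P\cap N$ is a complete suborder of $\mathbb P$. Its names for reals are exactly the $\mathbb P$-names for reals that lie in $N$ (see [GKMS]). The relations of our systems, and membership in $\mathcal P_j$, are absolute between the two extensions.

Fix a level $\ell$ and regular uncountable $\theta_\ell\le\theta'_\ell$. Call a set $F\in N$ *$\ell$-good* if:

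- every subset of $F\cap N$ of size $<\theta_\ell$ is contained in a member of $N$ of size at most $\mu_\ell$;
- $F\cap N$ is covered by at most $\theta'_\ell$ members of $N$ of size at most $\mu_\ell$.

By elementarity, this depends only on $|F|$. Sets of size at most $\mu_\ell$ are $\ell$-good. The definition also gives the following rule.

**(G)** If $F\cap N$ is covered by a $<\theta_\ell$-directed family of at most $\theta'_\ell$ many $\ell$-good sets, then $F$ is $\ell$-good.

In particular, if a cardinal $\tau\in N$ is $\ell$-good and $\theta_\ell\le\mathrm{cf}(N\cap\tau^+)\le\theta'_\ell$, then $\tau^+$ is $\ell$-good. To see this, apply (G) to a cofinal subset of $N\cap\tau^+$ of least order type.

**Lemma 8.** Suppose that $\lambda$ is $\ell$-good. Suppose also that each of $\theta_\ell,\theta'_\ell$ equals $\mathrm{cf}(N\cap\tau)$ for some regular $\tau\in N$ with $\mu_\ell<\tau\le\lambda$. Then $\mathbb P\cap N$ forces $\mathfrak b(R)=\theta_\ell$ and $\mathfrak d(R)=\theta'_\ell$ for all lower and upper systems $R$ of level $\ell$.

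*Proof.* Let $R^-$ be a lower system in the extension by $\mathbb P\cap N$. It has a name in $N$ that is forced to be a lower system. Let $F\in N$ be the set of all names for its challenges. Then $|F|=\lambda$, so $F$ is $\ell$-good.

By (U) and elementarity, for each $F'\in[F]^{\le\mu_\ell}\cap N$ there is a name in $N$ for a response meeting all members of $F'$. Goodness and ccc now give $\mathfrak b(R^-)\ge\theta_\ell$ and $\mathfrak d(R^-)\le\theta'_\ell$.

Let $R^+$ be the upper system, and take $(\dot x_\alpha)\in N$ as in (L). Let $\tau\in N$ be regular with $\mu_\ell<\tau\le\lambda$, and let $E\subseteq N\cap\tau$ be cofinal of least order type. For a response name in $N$, the set of exceptions in (L) is bounded below $\tau$, with a bound in $N$. So every response meets $x_\alpha$ for only boundedly many $\alpha\in E$. Hence
$$\mathfrak b(R^+)\le\mathrm{cf}(N\cap\tau)\le\mathfrak d(R^+).$$
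Thus $\mathfrak b(R^+)\le\theta_\ell$ and $\mathfrak d(R^+)\ge\theta'_\ell$.

Outside the levels of the $J_j$, monotonicity gives $\mathfrak b(R^-)\le\mathfrak b(R^+)$ and $\mathfrak d(R^+)\le\mathfrak d(R^-)$, and the equalities follow. At the level of $J_j$ the same holds for $R^-=K_{I'}$ whenever $I'\in\mathcal P_j$ and $I'\le_KJ_j$. ∎

*Convention for Lemma 8.* At the level of $J_j$, the equalities are asserted only for pairs $K_{I'},M_{J_j}$ with $I'\in\mathcal P_j$ and $I'\le_KJ_j$. These are exactly the pairs that occur in Theorem 1(4).

**Lemma 9.** Let $\kappa^{\aleph_0}=\kappa\ge\theta=\theta^{\aleph_0}$, and let $\tau_1,\dots,\tau_r\le\theta$ be regular and uncountable. Let $M\prec H(\chi)$ be countably closed with $\kappa^{+r}\subseteq M$, and let $Y\subseteq M$ have size at most $\theta$. Then there is a countably closed $N\prec M$ of size $\theta$ with $Y\cup\theta\subseteq N$ and $\mathrm{cf}(N\cap\kappa^{+i})=\tau_i$ for $1\le i\le r$.

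*Proof.* Write $\kappa_i=\kappa^{+i}$. Hausdorff's formula gives $\kappa_i^{\aleph_0}=\kappa_i$. Start with $M_r=M$ and work downwards.

Given $M_i\supseteq\kappa_i$, build an increasing chain of length $\tau_i$ of countably closed elementary submodels of $M_i$. Each should have size $\kappa_{i-1}$ and contain $\kappa_{i-1}\cup Y\cup\bigcup_{i'>i}E_{i'}$, and their suprema in $\kappa_i$ should strictly increase. Let $M_{i-1}$ be the union, which is countably closed because $\tau_i$ is regular and uncountable. Choose $E_i$ cofinal in $M_{i-1}\cap\kappa_i$ of order type $\tau_i$.

Finally take a countably closed $N\prec M_0$ of size $\theta$ containing $Y\cup\theta\cup\bigcup_iE_i$. Then $E_i\subseteq N\cap\kappa_i\subseteq M_{i-1}\cap\kappa_i$, which gives the cofinalities. ∎

**Proof of Theorem 1.** Put $\kappa=\theta^+$. Pass to a $<\kappa$-closed extension $V'$ in which $\kappa^{<\kappa}=\kappa$ and $2^\tau=\lambda:=\kappa^{+2t}$ for $\kappa\le\tau<\lambda$. To obtain it, first force $\kappa^{<\kappa}=\kappa$ and GCH on this finite interval, and then add $\lambda$ Cohen subsets of $\kappa$.

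In $V'$, apply Proposition 7 with $\mu_\ell=\kappa^{+(2\ell-2)}$. By Lemma 9, choose $N$ with
$$\mathrm{cf}(N\cap\kappa^{+(2\ell-1)})=\theta_\ell,\qquad\mathrm{cf}(N\cap\kappa^{+2\ell})=\theta'_\ell\qquad(1\le\ell\le t).$$
For every cardinal $\tau\in(\mu_\ell,\lambda]$ we have $\theta_\ell\le\mathrm{cf}(N\cap\tau)\le\theta'_\ell$. So finitely many applications of (G) show that $\lambda$ is $\ell$-good. Lemma 8 and monotonicity give clauses 1–4 for $\mathbb P\cap N$. This poset has size $\theta=\theta^{\aleph_0}$ and adds $\theta$ Cohen reals, so it forces $\mathfrak c=\theta$.

It remains to return to $V$ (compare [Y2, Theorem 5.9]). The models $V$ and $V'$ have the same subsets of $\theta$. Hence a copy of $\mathbb P\cap N$ lies in $V$, and it has the same antichains and dense sets there. Its extensions of $V$ and $V'$ have the same subsets of $\theta$. They therefore have the same reals, the same sets of reals, and the same cardinals up to $\theta$. So the copy forces the conclusion over $V$. ∎

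For Theorem 3 we use Magidor's reflection property [Ma] in the following form.

**Lemma 10.** If $\kappa$ is supercompact, $\chi>\kappa$ is regular and $z\in H(\chi)$, then there are a regular uncountable $\bar\chi<\kappa$ and an elementary $\pi:H(\bar\chi)\to H(\chi)$ with $z\in\mathrm{ran}\,\pi$.

*Proof.* Let $e:V\to W$ witness that $\kappa$ is $|H(\chi)|$-supercompact. In $W$, the map $e{\restriction}H(\chi)$ witnesses the statement for $e(\kappa),e(\chi),e(z)$. Apply elementarity. ∎

**Proof of Theorem 3.** Use the infinite list of levels, with
$$\mu_\ell=\kappa^{+(2\ell-2)}\ \ (\ell<\omega),\qquad\mu_\omega=\kappa^{+\omega+1},\qquad\mu_{\omega+1}=\kappa^{+\omega+2},\qquad\lambda=\kappa^{+\omega+4}.$$
Suppose that $\kappa=\kappa^{<\kappa}\ge\aleph_2$ and that GCH holds on $[\kappa,\lambda]$. After adding $\lambda$ Cohen subsets of $\kappa$, the hypotheses of Proposition 7 hold. By (U) and (L), $\mathbb P$ itself forces that the left-hand invariant of level $\ell$ is $\mu_\ell^+$. Taking $\kappa=\aleph_2$ over a model of GCH proves the first assertion.

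For the second, let $\kappa$ be supercompact. By [La], we may make its supercompactness indestructible under $<\kappa$-directed closed forcing, and then arrange the same cardinal arithmetic. Take $\pi$ from Lemma 10 with $\kappa$, $\mathbb P$ and the construction in its range $N_0$. The model $N_0$ is countably closed. Bars denote preimages under $\pi$.

Fix any finite $t\ge4$, and put $\rho=\kappa^{+2t}=\mu_{t+1}$. Set $\theta_\ell=\bar\mu_\ell^+$ for all $\ell$, and $\theta'_\ell=\bar\lambda$ for $\ell>t$. Choose regular cardinals
$$\bar\lambda<\theta'_t<\dots<\theta'_1<\theta<\kappa\quad\text{with}\quad\theta^{\aleph_0}=\theta\ge|N_0|.$$
Let
$$M=\{f(\alpha):f\in N_0\text{ is a function with domain }\rho,\ \alpha<\rho\}.$$
This is an elementary submodel of $H(\chi)$ containing $N_0\cup\rho$. It is countably closed, because $N_0$ is countably closed and contains a bijection $\rho\to\rho^\omega$. Lemma 9 gives $N$ with $N_0\subseteq N\prec M$ and with the cofinalities displayed in the proof of Theorem 1, for $\ell\le t$.

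If $\tau\in N_0$ is regular and $\tau>\rho$, then each $f$ as above has $\tau\cap\mathrm{ran}\,f$ bounded by a member of $N_0\cap\tau$. Hence $\mathrm{cf}(N\cap\tau)=\bar\tau$. Taking $\tau=\mu_\ell^+$ and $\tau=\lambda$ gives the cofinality hypothesis of Lemma 8 for $\ell>t$.

For $\ell>t$, the family $\mathcal F_\ell=N_0\cap[\lambda]^{\le\mu_\ell}$ is isomorphic to $[\bar\lambda]^{\le\bar\mu_\ell}$. So it is $<\theta_\ell$-directed and has size $\bar\lambda$. It covers $M\cap\lambda$, since it contains each set $\lambda\cap\mathrm{ran}\,f$. By (G), $\lambda$ is $\ell$-good.

For $\ell\le t$, finitely many applications of (G) show that $\rho$ is $\ell$-good. One more application, to $\mathcal F_{t+1}$, shows that $\lambda$ is $\ell$-good.

Lemma 8 now applies at every level, and $\mathfrak c=\theta$ as before. The $\theta_\ell$ strictly increase and lie strictly between $\aleph_1$ and $\bar\lambda$. So $\mathbb P\cap N$ forces Cichoń's maximum and the infinite chain. The covering numbers of levels $4,\dots,t$ are distinct, and $t$ was arbitrary. ∎

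## 6. Examples

**Lemma 11.** $\mathcal Z$ is nowhere below every $F_\sigma$ ideal $J$.

*Proof.* Let $A\notin J$ and $f:A\to\omega$. Choose decreasing residue classes $R_c$ modulo $2^c$ with $f^{-1}[R_c]\notin J$. Choose finite $a_c\subseteq f^{-1}[R_c]$ with $\nu(a_c)>c$. Then $\bigcup_ca_c\notin J$. Its image is almost contained in every $R_c$, so it has density zero. ∎

**Lemma 12.** Let $I=\mathrm{Exh}(\varphi)$ be tall. Let $H:\omega\to\omega$ be increasing, with $H(s)\ge2s$, and suppose that for $s\ge1$ every set of at least $H(s)/s$ integers has an $s$-element subset of submeasure at most $1/s$. Let $g\ge1$ be such that each iterate $H^c$ satisfies $H^c(g(i))<2^i$ for almost all $i$. Then
$$J=\{A:\exists c\,\forall i\ \ |A\cap P_i|\le H^c(g(i))\}$$
is an $F_\sigma$ ideal containing $I_L^g$, and $I$ is nowhere below $J$.

*Proof.* The first assertion follows from $H(s)\ge2s$ and the bound on $g$. Let $A\notin J$ and $f:A\to\omega$. Choose increasing $i_c$ such that $|A\cap P_{i_c}|>H(s_c)$, where $s_c=H^c(g(i_c))\ge2^c$.

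On $A\cap P_{i_c}$, either $f$ has a fibre of size at least $s_c$, or its image has at least $H(s_c)/s_c$ elements. So there is $a_c\subseteq A\cap P_{i_c}$ of size $s_c$ whose image is a singleton or has submeasure at most $2^{-c}$. Every union of infinitely many $a_c$ is $J$-positive.

If the second alternative occurs infinitely often, the union of the corresponding images belongs to $\mathrm{Exh}(\varphi)$. Otherwise, by tallness, one member of $I$ contains $f[a_c]$ for infinitely many $c$. ∎

Since $\varphi(\{v\})\to0$, a suitable $H$ always exists. Every $g$ tending to infinity slowly enough then satisfies the hypothesis.

**Proof of Corollary 2.** Put $j_*=r+1$, $f_r(i)=\max\{i,1\}$, $J_r=I_P$ and $J_{r+1}=I_{\rm sum}$. Lemma 12 with $H(s)=2s^3$ and $g=f_r$ shows that $I_{\rm sum}$ is nowhere below $I_P$.

For $j=r-1,\dots,1$, apply Lemma 12 to $I_0^{f_{j+1}}$, with a function $g=f_j\le f_{j+1}$ tending slowly to infinity. This gives an $F_\sigma$ ideal $J_j\supseteq I_L^{f_j}$ such that $I_0^{f_{j+1}}$ is nowhere below $J_j$.

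We have $I_0^{f_1}\subseteq\dots\subseteq I_0^{f_r}\subseteq I_{\rm sum}$, and being nowhere below an ideal passes to larger ideals. Hence $I_0^{f_j}\in\mathcal P_j$ for $j\le r$, and $I_{\rm sum}\in\mathcal P_{r+1}$. By Lemma 11, $\mathcal Z\in\mathcal P_{r+2}$. Also $I_0^{f_j}\subseteq I_L^{f_j}\subseteq J_j$ for $j\le r$. Apply Theorem 1 with $k_*=r$ and pairwise distinct cardinals above $\aleph_1$. ∎

**Proof of Proposition 4.** A poset has ultrafilter limits if it is a countable union of sets $Q_e$ with the following property. For every nonprincipal ultrafilter $D$ there is a name $\dot D'$ for an ultrafilter extending $D$ such that, for each sequence $(p_m)$ in $Q_e$, some condition forces $\{m:p_m\in G\}\in\dot D'$.

Both posets are ccc, and both add a function $\psi:\Delta^{<\omega}\to\mathcal{ED}_{\rm fin}$ with $V\cap\Delta^\omega\subseteq M_\psi$ [CGMY, §5.2]. For $\mathbb P^{\mathcal{ED}}$, restrict its generic function to $\Delta$.

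Suppose that one of them has ultrafilter limits. Let $Y_{e,n}$ be the set of $x\in\Delta^\omega$ for which some member of $Q_e$ forces $x(i)\in\dot\psi(x{\restriction}i)$ for all $i\ge n$. These sets cover $\Delta^\omega$. By the Baire category theorem, some $Y_{e,n}$ is dense above some $s$ with $|s|\ge n$. Thus, for each $a\in\Delta$, some $p_a\in Q_e$ forces $a\in\dot\psi(s)$.

Fix $\dot D'$ for $Q_e$, and take the functions $z_\zeta$ from the level 4 argument in §4.3. For each $\zeta<\omega_1$, some $q_\zeta$ forces $\{m:(m,z_\zeta(m))\in\dot\psi(s)\}\in\dot D'$. By ccc, some condition forces infinitely many $q_\zeta$ into the generic filter. As in §4.3, it forces $\dot\psi(s)\notin\mathcal{ED}_{\rm fin}$, a contradiction. ∎
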